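\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\g}{{\mathfrak g}}
\newcommand{\go}{{\mathfrak g}_0}
\newcommand{\h}{{\mathfrak h}}
\newcommand{\n}{{\mathfrak n}}
\newcommand{\bg}{{\mathfrak b}}
\newcommand{\ag}{{\mathfrak a}}
\newcommand{\cg}{{\mathfrak c}}
\newcommand{\lgot}{{\mathfrak l}}
\newcommand{\m}{{\mathfrak m}}
\newcommand{\s}{{\mathfrak s}}
\newcommand{\ug}{{\mathfrak u}}
\newcommand{\zg}{{\mathfrak z}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Cc}{{\mathbb C}}
\newcommand{\kb}{{\overline k}}
\newcommand{\Gal}{{\mathcal G}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\CYB}{\operatorname{CYB}}
\newcommand{\car}{\operatorname{char}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{cor}[theorem]{Corollary}
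\newtheorem{lema}{Lemma}[section]
\newtheorem{prop}[lema]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lema]{Definition}
\theoremstyle{remark}
\newtheorem{obs}[lema]{Remark}

\begin{document}

\title[Simple Lie bialgebras over a field]{On simple Lie bialgebras over fields of characteristic different from 2 and 3}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the almost factorizable Lie bialgebra structures on all semisimple
Lie algebras over any field of characteristic $0$, and on all forms of the
simple Lie algebras of types $A$--$G$ over any field of characteristic
$p\geq 5$, except for types $B$, $C$, $F_4$ with $p=5$ and $G_2$ with $p=7$.
In each excluded case the theorem of Belavin and Drinfeld is shown to be false.
\end{abstract}
\maketitle

\section*{Introduction}

Lie bialgebras are the infinitesimal form of Poisson--Lie groups and of quantum
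groups \cite{Dr}. Belavin and Drinfeld \cite{BD} described the factorizable
ones whose Lie algebra is complex and simple. From this, Andruskiewitsch and
Jancsa \cite{AJ} derived a list of the non-triangular structures on absolutely
simple real Lie algebras. Here we treat an arbitrary ground field $k$ of
characteristic different from $2$ and $3$. In characteristic $0$ we also drop
absolute simplicity.

Let $K\subset\kb$ be a separable and an algebraic closure of $k$. Following
\cite{AJ}, a Lie bialgebra over $k$ is \emph{almost factorizable} if it becomes
factorizable over $\kb$. For a reduced root system $\Phi$, let $\g_K(\Phi)$ be
the Chevalley algebra over $K$ modulo its center. The pairs
$$(B_n,5),\quad (C_n,5)\quad (n\geq 2),\qquad (F_4,5),\qquad (G_2,7)$$
will be called \emph{exceptional}. A Lie algebra $\go$ over $k$ is
\emph{admissible} if either
\begin{itemize}
\item $\car k=0$ and $\go$ is semisimple, or
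\item $\car k=p\geq5$ and $\go\otimes\kb\simeq\g_{\kb}(\Phi)$, where $\Phi$ is
irreducible and $(\Phi,p)$ is not exceptional.
\end{itemize}

Our classification has two parameters, defined in subsection \ref{data}. The
first is a \emph{$k$-datum} $D=(\Phi,\Pi,q,T,\lambda)$. This is a
Belavin--Drinfeld triple with its continuous parameter, extended to the set
$\Pi$ of simple roots and their negatives, together with an action of
$\Gal=\operatorname{Gal}(K/k)$. The action on the $T$-strings defines a
quadratic extension $E_D/F_D$ of \'etale $k$-algebras, with norm $N$. The second
parameter is a unit $u$ of $F_D$. To these we attach an explicit $k$-form
$\go(D,u)$ of $(\g_K(\Phi),\partial r_0)$, with $r_0$ given by \eqref{rzero}.

\begin{theorem}\label{main}
Let $k$ be a field of characteristic different from $2$ and $3$.

\smallbreak (a). A Lie bialgebra over $k$ with admissible Lie algebra is almost
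factorizable if and only if it is isomorphic to $\go(D,u)$ for some $k$-datum
$D$ and some $u\in F_D^\times$.

\smallbreak (b). The isomorphisms $\go(D,u)\to\go(D',u')$ correspond bijectively
to the pairs $(\varphi,z)$, where $\varphi:D\to D'$ is an isomorphism of
$k$-data, $z\in E_D^\times$, and
$$u=N(z)\,(u'\circ\varphi).$$
Thus the isomorphism class of the pair formed by $D$ and
$[u]\in F_D^\times/N(E_D^\times)$ is a complete invariant.

\smallbreak (c). If $\go$ is admissible and simple, and its Killing form is
nondegenerate (as always in characteristic $0$), then every non-triangular Lie
bialgebra structure on $\go$ is almost factorizable.

\smallbreak (d). If $(\Phi,p)$ is exceptional and $k$ is algebraically closed of
characteristic $p$, then $\g_k(\Phi)$ has a factorizable Lie bialgebra structure
which is not isomorphic to any $\go(D,u)$.
\end{theorem}

In particular, for $p\geq5$ and $\Phi$ irreducible, the theorem of Belavin and
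Drinfeld holds in characteristic $p$ exactly when $(\Phi,p)$ is not exceptional.
For $k=\R$ we get the following list.

\begin{cor}\label{real}
The non-triangular Lie bialgebras whose Lie algebra is real and simple are those
in Table \ref{tabla}. Two entries give isomorphic Lie bialgebras if and only if
some isomorphism of their $\R$-data matches their signs.
\end{cor}

\begin{table}[t]
\begin{center}\small
\begin{tabular}{|p{2.3cm}|c|c|p{3.1cm}|p{2.8cm}|}
\hline
$\go$ & $\sigma$ & {\bf Scalars} & {\bf BD-triple} & {\bf Signs}\\ \hline
Absolutely simple & $\mu$ & $t_1\in\R_{>0}$ & $\mu T=T\mu$ & None\\ \hline
Absolutely simple & $-\mu$ & $t_1\in i\R_{>0}$ & $\mu T=T^{-1}\mu$ &
One for each $\mu$-stable string in $\Delta$\\ \hline
Complex, seen as real & $\mu$ & $t_2=\overline{t_1}\neq0$ & $\mu T=T\mu$ &
None\\ \hline
Complex, seen as real & $-\mu$ & $t_1=t_2\in i\R_{>0}$ &
$\mu T=T^{-1}\mu$; some string meets both components &
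One for each $\mu$-stable string in $\Delta$\\ \hline
\end{tabular}
\end{center}

\medskip
Each entry is a datum as in Definition \ref{datum}, with an orientation $\Delta$.
Complex conjugation acts on $\Phi$ by $\sigma$, and $\mu$ is a diagram
automorphism with $\mu^2=\id$. In the last two rows $\Delta$ has two components,
exchanged by $\mu$. In all rows $\overline\lambda=(\mu\otimes\mu)\lambda$, where
the bar fixes the coroots.

\medskip
\caption{Non-triangular structures on simple real Lie algebras}\label{tabla}
\end{table}

The last two rows lie outside the scope of \cite{AJ}. The second row contains
signs which have to be added to the list given there; see Remark \ref{missing}.

\medbreak
Several parts of the problem have been studied in characteristic $0$. Delorme
\cite{De} classified the Manin triples in complex reductive Lie algebras for an
arbitrary invariant form, and also considered real ones. Structures on split
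simple Lie algebras were described, up to gauge equivalence, by
Belavin--Drinfeld cohomology \cite{KKPS1,KKPS2}. This was related to Galois
cohomology in \cite{PS} and, for all twisted structures over $\Cc((t))$, in
\cite{KPS}. Special unitary algebras are treated in \cite{AS}. The works closest
to ours are \cite{AP} and \cite{SP}. Alsaody and Pianzola \cite{AP} set up the
classification up to isomorphism as a descent problem, for split and non-split
algebras, and solve it for the Drinfeld--Jimbo structures. Stolin and Pop
\cite{SP} handle all triples for the split algebra $\mathfrak{sl}_n$; norm
classes attached to strings already appear in their answer.

Theorem \ref{main} covers all triples and all forms at once, and we know of no
earlier classification in positive characteristic. There the result of \cite{BD}
is not available as a starting point, and neither are Lie's theorem and Cartan's
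criterion. Their place is taken by Lemma \ref{rigid}, a rigidity property of
coisotropic subalgebras, which also explains the exceptional pairs. We do not
classify triangular structures, nor the additional structures that occur for
exceptional pairs.

\medbreak
Section \ref{prelim} contains the construction of $\go(D,u)$, the proof of part
(c) and the rigidity lemma. Parts (a) and (b) and the corollary are proved in
Section \ref{proof}. In Section \ref{manin} we obtain part (d) from Manin
triples involving the Witt algebra.

\section{Preliminaries}\label{prelim}

\subsection{Conventions}\label{conv}
Vector spaces are finite-dimensional, and $a\wedge b=a\otimes b-b\otimes a$.
Everything said about $K$ applies also to $\kb$. A subspace of a space with a
nondegenerate symmetric form is \emph{coisotropic} if it contains its
orthogonal, and \emph{Lagrangian} if it equals it.

Let $\Phi$ be a reduced root system with irreducible components $\Phi_i$. Let
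$\langle\ ,\ \rangle$ be the Weyl-invariant product for which the shortest roots
of each $\Phi_i$ have squared length $2$. Fix a Chevalley basis, with
$[e_\alpha,e_{-\alpha}]=h_\alpha$ the coroot of $\alpha$, and write
$$\g=\g_K(\Phi)=\h\oplus\bigoplus_{\alpha\in\Phi}\g_\alpha .$$
A base $\Delta$ determines $\Phi^+$, $\n^\pm$ and $\bg^\pm=\h\oplus\n^\pm$. We use
the following standard facts, valid in characteristic $\neq2,3$; see
\cite[Chapters II, III]{Se} and \cite{St}.
\begin{itemize}
\item The algebra $\g$ is the direct sum of the absolutely simple ideals
$\g_i=\g_K(\Phi_i)$. The roots are distinct nonzero linear forms on $\h$, and
$[\g_\alpha,\g_\beta]=\g_{\alpha+\beta}$ if $\alpha+\beta\in\Phi$.
\item Given $\Delta$, an isomorphism $\varphi$ of root systems lifts to an
isomorphism $e_{\pm\alpha}\mapsto\varepsilon_\alpha e_{\pm\varphi\alpha}$
($\alpha\in\Phi^+$) of the Chevalley $\Z$-forms, with signs $\varepsilon_\alpha$
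equal to $1$ on $\Delta$. Any rescaling
$e_{\pm\alpha}\mapsto c_\alpha^{\pm1}e_{\pm\alpha}$ ($\alpha\in\Delta$) extends to
an automorphism of $\g$.
\item The maps $\exp(\ad w)$, $w\in\g_\alpha$, are automorphisms preserving the
invariant forms. The group $G$ they generate has a Bruhat decomposition.
\end{itemize}

A suitable multiple of the Killing form of the $\Z$-form is defined over
$\Z[1/6]$ and induces on $\g_i$ an invariant form with
$(e_\alpha\vert e_{-\alpha})=2/\langle\alpha,\alpha\rangle$. It is nondegenerate
because $\g_i$ is simple. Let $\Omega_i$ be its Casimir tensor. By Schur's lemma,
the invariants of $\g\otimes\g$ are the tensors $\Omega_t=\sum t_i\Omega_i$.

If all $t_i\neq0$, we write $(\ \vert\ )$ for the form with Casimir tensor
$\Omega_t$, and $\gamma^\sharp\in\h$ for the vector corresponding to
$\gamma\in\h^*$. Different components are orthogonal, and for
$\alpha,\beta\in\Phi_i$ we have
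$$(\alpha\vert\beta)=t_i\langle\alpha,\beta\rangle,\qquad
\alpha^\sharp=\tfrac12(\alpha\vert\alpha)h_\alpha,\qquad
(e_\alpha\vert e_{-\alpha})=2/(\alpha\vert\alpha).$$
If $V$ is coisotropic in $\h$, then
\begin{equation}\label{vanish}
\gamma(V)=0\quad\Longrightarrow\quad(\gamma\vert\gamma)=0,
\end{equation}
since in that case $\gamma^\sharp\in V$. So no root vanishes on $V$, and the
derived algebra of $V\oplus\n^\pm$ is $\n^\pm$.

\subsection{Lie bialgebras}\label{bialg}
For $r\in\g\otimes\g$ put $\partial r(x)=\ad_x r$ and
$$\CYB(r)=[r^{12},r^{13}]+[r^{12},r^{23}]+[r^{13},r^{23}].$$
A structure $\partial r$ with $\CYB(r)=0$ is \emph{triangular} if $r+r^{21}=0$,
and \emph{factorizable} if $r+r^{21}$ is invariant and nondegenerate. As
$\Lambda^2\g$ has no nonzero invariants, $\partial r$ determines the skew part
$r_0$ of $r$. Recall that
\begin{equation}\label{cyb}
\CYB(r_0+\tfrac12\Omega_t)=\CYB(r_0)+\tfrac14\sum t_i^2Z_i,
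\qquad Z_i=\CYB(\Omega_i)\neq0 .
\end{equation}
Hence a factorizable structure determines each $t_i$ up to sign, and every choice
of signs is allowed.

Let $r=r_0+\frac12\Omega_t$ with all $t_i\neq0$. Define
$R(x)=((x\vert\,\cdot\,)\otimes\id)\,r$, so that $R+R^*=1$. Contracting the first
two factors of $\CYB(r)$ with $x$ and $y$ gives
$$[Rx,Ry]-R\big([Rx,y]+[x,Ry]-[x,y]\big).$$
Therefore, as in \cite{RS}, $\CYB(r)=0$ if and only if
\begin{equation}\label{ell}
\lgot=\{(Rx,Rx-x):x\in\g\}
\end{equation}
is a subalgebra of $\g\oplus\g$. The subspace $\lgot$ is Lagrangian for the form
which is $(\ \vert\ )$ on the first summand and $-(\ \vert\ )$ on the second.

The next lemma is part (c) of Theorem \ref{main}. For absolutely simple algebras
in characteristic $0$ it is well known, cf. \cite{AJ}.

\begin{lema}\label{dichotomy}
Let $\go$ be admissible and simple, with nondegenerate Killing form. Then any Lie
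bialgebra structure $\delta$ on $\go$ is triangular or almost factorizable.
\end{lema}

\begin{proof}
Let $\g=\go\otimes\kb$. We claim that $H^1(\g,\Lambda^2\g)=0$ and that the $Z_i$
span $(\Lambda^3\g)^\g$. This is classical in characteristic $0$.

In characteristic $p$ the algebra $\g$ is simple. Use the Killing form, whose
Casimir operator $C$ is the identity on $\g$. The Jacobi identity gives
$$\big(C(a\wedge b)\,\vert\, y\otimes z\big)
=2(a\wedge b\,\vert\, y\otimes z)+2([a,b]\,\vert\,[y,z]).$$
So $C=2$ on the kernel of the bracket $\Lambda^2\g\to\g$, and $C=1$ on the
quotient. Thus $C$ is invertible on $\Lambda^2\g$. Since it acts by zero on
cohomology, $H^1(\g,\Lambda^2\g)=0$. Moreover, any module map $\Lambda^2\g\to\g$
kills the kernel of the bracket, so it is a multiple of the bracket. The claim
follows.

Cohomology commutes with field extensions, so $\delta=\partial r_0$ with
$r_0\in\Lambda^2\go$. By the co-Jacobi identity $\CYB(r_0)$ is invariant, say
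$\CYB(r_0)=\sum c_iZ_i$. If there are several $\g_i$, then $\car k=0$ and $\Gal$
permutes them transitively. Hence the $c_i$ are all zero or all nonzero, and we
conclude by \eqref{cyb}.
\end{proof}

\subsection{Belavin--Drinfeld data}\label{data}
The Galois group need not respect the signs of the $t_i$. Accordingly, it may
send positive roots to negative ones on some components and not on others. We
therefore use data in which no sign has been chosen.

\begin{definition}\label{datum}
A \emph{datum} over $K$ is a tuple $D=(\Phi,\Pi,q,T,\lambda)$, where $\Phi$ is a
reduced root system, $\Pi\subset\Phi$, $q:\Pi\to K^\times$, $T$ is a partially
defined map from $\Pi$ to $\Pi$, and $\lambda\in\Lambda^2\h$. We require a base
$\Delta$ with $\Pi=\Delta\cup-\Delta$ for which the following hold.
\begin{enumerate}
\item[(i)] There are $t_i\in K^\times$ such that
$q(\pm\alpha)=\pm t_i\langle\alpha,\alpha\rangle/2$ for
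$\alpha\in\Delta\cap\Phi_i$.
\item[(ii)] On $\Delta$, $T$ is a bijection $\Gamma_1\to\Gamma_2$ between subsets
of $\Delta$. It preserves $q$ and the Cartan integers, and has no periodic points.
On $-\Delta$, its domain is $-\Gamma_2$ and $T(-T\alpha)=-\alpha$.
\item[(iii)] $((\alpha-T\alpha)\otimes\id)\lambda
=\frac12q(\alpha)(h_\alpha+h_{T\alpha})$ for all $\alpha\in\Gamma_1$.
\end{enumerate}
Such a base is an \emph{orientation}; it is not part of the datum. The
\emph{strings} are the maximal chains $\{\alpha,T\alpha,\dots,T^m\alpha\}$,
$m\geq0$. They partition $\Pi$.
\end{definition}

Equation (iii) is unchanged when $\alpha$ is replaced by $-T\alpha$. Thus the
orientations are obtained from one of them by changing the sign of a subset which
is both a union of components of the Dynkin diagram and a union of strings.

Fix an orientation, and with it $t$ and $(\ \vert\ )$. Put
$q(\alpha)=(\alpha\vert\alpha)/2$ for all $\alpha\in\Phi^+$. Let $P_j$ be the set
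of positive roots in the span of $\Gamma_j$. Then $T$ extends linearly to
$P_1\to P_2$, and lifts to an isomorphism
$e_{\pm\alpha}\mapsto\varepsilon_\alpha e_{\pm T\alpha}$ between the corresponding
$\Z$-forms, with $\varepsilon_\alpha=1$ on $\Gamma_1$. Define
$\theta:\n^+\to\n^+$ by
$$\theta e_\alpha=\varepsilon_\alpha e_{T\alpha}\quad(\alpha\in P_1),\qquad
\theta e_\alpha=0\quad(\alpha\notin P_1).$$
This is a nilpotent Lie algebra endomorphism. So is its adjoint
$\theta^*:\n^-\to\n^-$, which sends $e_{-T\alpha}$ to
$\varepsilon_\alpha e_{-\alpha}$ and kills the other root vectors. Set
\begin{equation}\label{rzero}
r_0=\lambda+\sum_{\alpha\in\Phi^+}q(\alpha)\,e_{-\alpha}\wedge
\Big(\tfrac12e_\alpha+\sum_{n\geq1}\theta^ne_\alpha\Big).
\end{equation}
This is the formula of \cite{BD}. The operator $R$ of $r_0+\frac12\Omega_t$
preserves $\n^+$, $\n^-$ and $\h$, and
\begin{equation}\label{Rform}
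\begin{gathered}
R\vert_{\n^+}=(1-\theta)^{-1},\qquad (1-R)\vert_{\n^-}=(1-\theta^*)^{-1},\\
R\gamma^\sharp=\tfrac12\gamma^\sharp+(\gamma\otimes\id)\lambda .
\end{gathered}
\end{equation}
Put $\lgot_\h=\lgot\cap(\h\oplus\h)$. By the last formula, (iii) is equivalent to
\begin{equation}\label{cont}
(\alpha^\sharp,(T\alpha)^\sharp)\in\lgot_\h\qquad(\alpha\in\Gamma_1).
\end{equation}

\begin{lema}\label{exist}
The tensor $r_0$ does not depend on the orientation, and
$\g(D):=(\g_K(\Phi),\partial r_0)$ is a factorizable Lie bialgebra.
\end{lema}

\begin{proof}
On the components where the orientation is reversed, $\alpha$, $q(\alpha)$ and
$\theta$ are replaced by $-\alpha$, $-q(\alpha)$ and $\theta^*$. Summing over the
positive roots of these components, we have
$$\sum q(\alpha)\,e_{-\alpha}\otimes\theta^ne_\alpha
=\sum q(\alpha)\,(\theta^*)^ne_{-\alpha}\otimes e_\alpha ,$$
because $(q(\alpha)e_{-\alpha})$ and $(e_\alpha)$ are dual bases. So
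\eqref{rzero} is unchanged.

Let $\m$ be the span of the
$(e_{\pm\alpha},\varepsilon_\alpha e_{\pm T\alpha})$, $\alpha\in P_1$. Let $\ug^+$
be the span of the $e_\alpha$ with $\alpha\in\Phi^+\setminus P_1$, and $\ug^-$ that
of the $e_{-\alpha}$ with $\alpha\in\Phi^+\setminus P_2$. By \eqref{Rform},
$$\lgot=\lgot_\h+\m+(\ug^+\oplus\ug^-).$$
By linearity \eqref{cont} holds for all $\alpha\in P_1$. Hence
$(h_\alpha,h_{T\alpha})\in\lgot_\h$ and $[\m,\m]\subset\m+\lgot_\h$. Since
$\lgot_\h$ is isotropic, \eqref{cont} also gives $\alpha(a)=(T\alpha)(b)$ for
$(a,b)\in\lgot_\h$, so $[\lgot_\h,\m]\subset\m$. Finally, $\lgot_\h+\m$ normalizes
the subalgebra $\ug^+\oplus\ug^-$. Thus $\lgot$ is a subalgebra.
\end{proof}

Let $\sigma\in\Gal$. A \emph{$\sigma$-isomorphism} $\varphi:D\to D'$ is an
isomorphism of root systems such that
$$\varphi\Pi=\Pi',\qquad \varphi T=T'\varphi,\qquad q'\circ\varphi=\sigma\circ q,$$
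and such that the $\sigma$-semilinear map $h_\alpha\mapsto h_{\varphi\alpha}$ takes
$\lambda$ to $\lambda'$. For $\sigma=1$ we speak of an isomorphism.

\begin{definition}
A \emph{$k$-datum} is a datum $D$ over $K$ with a continuous action of $\Gal$ on
$\Phi$ in which each $\sigma$ acts as a $\sigma$-isomorphism $D\to D$. Isomorphisms
of $k$-data are the equivariant isomorphisms. We denote by $E_D$ the $k$-algebra
of $\Gal$-equivariant functions $\Pi\to K$ which are constant on strings, and by
$F_D$ the subalgebra of even functions. The norm is
$N(z)(\alpha)=z(\alpha)z(-\alpha)$.
\end{definition}

Given $u\in F_D^\times$, choose $b:\Pi\to K^\times$, constant on strings, with
$b(\alpha)b(-\alpha)=u(\alpha)$. For instance, take $b=u$ on $\Delta$ and $b=1$ on
$-\Delta$. Put $y_\alpha=b(\alpha)e_\alpha$. We shall see in Section \ref{proof} that
\begin{equation}\label{action}
\sigma(y_\alpha)=y_{\sigma\alpha}\qquad(\alpha\in\Pi,\ \sigma\in\Gal)
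\end{equation}
defines a continuous semilinear action on the Lie bialgebra $\g(D)$. Its fixed
points form the Lie bialgebra $\go(D,u)$. The proof of Theorem \ref{main}(b) will
show that the choice of $b$ is immaterial.

\subsection{Coisotropic subalgebras}
Let $X$ be the set of sums of two elements of $\Phi\cup\{0\}$, taken in the root
lattice. Consider the following condition on the form:
\begin{equation}\label{aniso}
(\gamma\vert\gamma)\neq0\qquad\text{for all }\gamma\in X\setminus\{0\}.
\end{equation}

\begin{lema}\label{signs}
Let $\Phi$ be the root system of an admissible Lie algebra, and let
$t_i\in\kb^\times$. After changing the signs of some $t_i$, condition
\eqref{aniso} holds.
\end{lema}

\begin{proof}
In characteristic $0$ we use positivity, as in \cite{De}. Order $\kb$ totally as a
$\Q$-vector space and make all $t_i$ positive. Then $(\gamma\vert\gamma)$ is a
nontrivial combination of the $t_i$ with nonnegative integer coefficients, so it
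is positive.

In characteristic $p$, write $\gamma=\alpha+\beta$. If one summand is zero, or
both have the same length, then $\langle\gamma,\gamma\rangle/2=ml$ with
$1\leq m\leq4$ and $1\leq l\leq3$. Otherwise
$\langle\gamma,\gamma\rangle/2\in\{1,l+1,2l+1\}$, where $l=2$ in types $B$, $C$,
$F_4$ and $l=3$ in type $G_2$. A prime $p\geq5$ divides one of these numbers only
if $(\Phi,p)$ is exceptional.
\end{proof}

Over $\Cc$, related structure results are found in \cite{BD,De}. The following
proof is by degeneration and does not depend on the characteristic.

\begin{lema}\label{rigid}
Assume \eqref{aniso}. Every coisotropic subalgebra $\cg$ of $\g$ is $G$-conjugate
to one of the form $V\oplus\bigoplus_{\alpha\in P}\g_\alpha$, where $V$ is
coisotropic in $\h$ and $P$ contains a system of positive roots.
\end{lema}

\begin{proof}
Choose a homomorphism $d:\Z\Phi\to\Z$ which is injective on $X$, and grade $\g$ by
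$d$. The nonzero homogeneous components are $\h$ and the root spaces. For a
subspace $U$, let $U_0$ be the span of the lowest terms of its elements; then
$\dim U_0=\dim U$. Lowest terms of orthogonal vectors are orthogonal, so
$(U^\perp)_0=(U_0)^\perp$. It follows that $\cg_0$ is a graded coisotropic
subalgebra. Thus
$$\cg_0=V\oplus\bigoplus_{\alpha\in P}\g_\alpha,$$
with $V$ coisotropic in $\h$, $P$ closed and $P\cup-P=\Phi$. Such a set $P$
contains a positive system \cite[VI.1.7]{Bo}. We show that $\cg$ is conjugate to
$\cg_0$.

Let $\m$ be a graded complement of $\cg_0$, and $\pi:\g\to\m$ the projection along
$\cg_0$. Then $\cg$ is the graph of a linear map $\psi:\cg_0\to\m$; that is,
\begin{equation}\label{graph}
z\in\cg\iff\pi z=\psi(z-\pi z).
\end{equation}
Lowest terms of elements of $\cg$ lie in $\cg_0$, so $\psi=\sum_{j>0}\psi_j$ with
$\psi_j$ homogeneous of degree $j$. Suppose that $\psi\neq0$, and let $j$ be minimal
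with $\psi_j\neq0$. There is a unique $\gamma\in X$ with $d(\gamma)=j$, and $\psi_j$
raises weights by $\gamma$. By \eqref{aniso} and \eqref{vanish}, there is $v\in V$
with $\gamma(v)=1$. Put $w=\psi_jv$.

Let $x\in\cg_0$ have weight $\nu\in\Phi\cup\{0\}$. Modulo terms of degree
$>d(\nu)+j$,
$$[v+\psi v,\,x+\psi x]\equiv\nu(v)x+[w,x]+(\nu+\gamma)(v)\,\psi_jx .$$
This bracket belongs to $\cg$. In degree $d(\nu)+j$, equation \eqref{graph} reads
$$\pi[w,x]+(\nu+\gamma)(v)\,\psi_jx=\nu(v)\,\psi_jx .$$
Hence $\psi_jx=-\pi[w,x]$ for all $x\in\cg_0$. In particular $w\neq0$, so $\gamma$ is a
root and $w\in\g_\gamma$.

The subalgebra $\cg'=\exp(\ad w)\cg$ has the same lowest terms as $\cg$, so it is the
graph of some $\psi':\cg_0\to\m$. For $x$ as above, the element
$$z=\exp(\ad w)(x+\psi x)\equiv x+[w,x]+\psi_jx$$
lies in $\cg'$. The lowest term of $z-\pi z$ is $x$, and $\pi z$ has only terms of
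degree $>d(\nu)+j$. By \eqref{graph} for $\cg'$, the lowest nonzero component of
$\psi'$, if there is one, has degree $>j$. Degrees are bounded, so after finitely
many such conjugations we reach $\cg_0$.
\end{proof}

\section{Proof of the main theorem}\label{proof}

We need two lemmas. The first gives a normal form over $K$, and the second
describes the semilinear isomorphisms between normal forms.

In the first, the use of the Cayley transform of $R$ goes back to \cite{BD}, and
the decomposition in Step 1 is known in characteristic $0$; see \cite{BG}. We
shall apply Kreknin's theorem: \emph{a Lie ring graded by a finite cyclic group,
with zero neutral component, is solvable} (\cite{Kr}; see \cite[Chapter 4]{Kh}).

\begin{lema}\label{normal}
Let $(\go,\delta)$ be almost factorizable, with $\go$ admissible. Then
$(\go,\delta)\otimes K\simeq\g(D)$ for some datum $D$ over $K$.
\end{lema}

\begin{proof}
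In Steps 1--3 we work in $\g=\go\otimes\kb=\g_\kb(\Phi)$. Write
$\delta=\partial r$, with $r=r_0+\frac12\Omega_t$ and $\CYB(r)=0$. By \eqref{cyb} and
Lemma \ref{signs}, we may assume \eqref{aniso}. Let $R$ and $\lgot$ be as in
subsection \ref{bialg}.

\medbreak\emph{Step 1: two coisotropic subalgebras.}
Let $\ag_+$ and $\ag_-$ be the generalized eigenspaces of $R$ for the eigenvalues
$1$ and $0$, and let $\s$ be the sum of the others. Put $\cg_\pm=\ag_\pm\oplus\s$.
Since $R^*=1-R$, we have $\cg_\pm^\perp=\ag_\pm$. Define
$$\theta_+=1-R^{-1}\ \text{ on }\cg_+,\qquad
\theta_-=1-(1-R)^{-1}\ \text{ on }\cg_- .$$
Then $\lgot\cap(\cg_+\oplus\cg_+)$ consists of the pairs $(x,\theta_+x)$, and
$\lgot\cap(\cg_-\oplus\cg_-)$ of the pairs $(\theta_-x,x)$. The map $\theta_\pm$ is
nilpotent on $\ag_\pm$. On $\s$, the map $\theta_+$ is invertible and does not have
the eigenvalue $1$.

Regard $\lgot$ as a relation on $\g$. Its $n$-fold composite is again a subalgebra
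of $\g\oplus\g$. Computing separately on $\ag_+$, $\s$ and $\ag_-$, we find that for
large $n$ it equals
$$(\ag_+\oplus\ag_-)+\{(x,\theta_+^nx):x\in\s\}.$$
Its projections $\cg_\pm$ are therefore subalgebras, with ideals $\ag_\pm$.
Consequently $\s=\cg_+\cap\cg_-$ is a subalgebra, and $\theta_\pm$ is a Lie algebra
endomorphism of $\cg_\pm$.

The generalized eigenspaces of $\theta_+$ grade $\s$ multiplicatively. The ring
generated by $\zeta$, $\zeta^{-1}$ and $(\zeta-1)^{-1}$, for all the eigenvalues
$\zeta$, is a finitely generated domain. So it maps onto a finite field, and no
$\zeta$ is sent to $0$ or $1$. This gives a grading of $\s$ by a finite cyclic group
with zero neutral component. By Kreknin's theorem, $\s$ is solvable.

\medbreak\emph{Step 2: the triangular decomposition.}
Apply Lemma \ref{rigid} to $\cg_+$. If $P$ contained two opposite roots, $\cg_+$ would
contain a copy of $\mathfrak{sl}_2$ on which the form is nondegenerate. This copy
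would embed in $\cg_+/\cg_+^\perp\simeq\s$, which is impossible. So $P$ is a positive
system, and the same holds for $\cg_-$.

Thus each of $\cg_\pm$ lies between a conjugate of $\bg^+$ and the derived algebra of
that conjugate. By the Bruhat decomposition, we may assume that the two conjugates
are $\bg^+$ and a Weyl translate of $\bg^+$. As $\cg_++\cg_-=\g$, the translate is
$\bg^-$. Taking orthogonals, and using \eqref{vanish}, we get
$$\n^\pm\subset\ag_\pm\subset\cg_\pm\subset\bg^\pm,\qquad [\cg_\pm,\cg_\pm]=\n^\pm .$$
Hence $\theta_\pm$ restricts to a nilpotent endomorphism of $\n^\pm$, and $R$ preserves
$\n^+$ and $\n^-$. Then $R=1-R^*$ also preserves $\h=(\n^++\n^-)^\perp$. It follows that
$\lgot_\h=\lgot\cap(\h\oplus\h)$ is Lagrangian in $\h\oplus\h$. Since $\lgot$ is isotropic,
$\theta_-\vert_{\n^-}$ is the adjoint of $\theta_+\vert_{\n^+}$.

\medbreak\emph{Step 3: the triple.}
For $\alpha,\beta\in\Phi^+$, write $\alpha\to\beta$ if $\theta_+e_\alpha$ has a nonzero
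component in $\g_\beta$. For $(a,b)\in\lgot_\h$ we have
$\theta_+[a,e_\alpha]=[b,\theta_+e_\alpha]$. So $\alpha\to\beta$ implies
$\alpha(a)=\beta(b)$ for all such pairs. As $\lgot_\h$ is Lagrangian, this means that
\begin{equation}\label{arrow}
(\alpha^\sharp,\beta^\sharp)\in\lgot_\h .
\end{equation}
If $\alpha\to\beta$ and $\alpha'\to\beta'$, isotropy now gives
\begin{equation}\label{isometry}
(\alpha\vert\alpha')=(\beta\vert\beta'),\qquad
(\alpha-\alpha'\vert\alpha-\alpha')=(\beta-\beta'\vert\beta-\beta').
\end{equation}
By \eqref{aniso}, $\alpha=\alpha'$ if and only if $\beta=\beta'$. Therefore $\to$ is a
partial bijection, and $\alpha\to\beta$ implies $\theta_+\g_\alpha=\g_\beta$ and
$\theta_-\g_{-\beta}=\g_{-\alpha}$.

Let $\alpha\to\beta$. Since $\theta_\pm$ preserves $[\n^\pm,\n^\pm]$, the root $\alpha$ is
simple if and only if $\beta$ is. So $\to$ restricts to a bijection
$T:\Gamma_1\to\Gamma_2$ between subsets of $\Delta$, and $\theta_+e_\alpha=0$ for
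$\alpha\in\Delta\setminus\Gamma_1$. The map $T$ has no periodic points, because
$\theta_+$ is nilpotent on $\n^+$. By \eqref{isometry}, it preserves
$q(\alpha)=(\alpha\vert\alpha)/2$ and the images of the Cartan integers in $\kb$. The
possible off-diagonal values $0,-1,-2,-3$ are distinct in $\kb$, so $T$ preserves the
Cartan integers themselves.

Let $\lambda$ be the component of $r_0$ in $\Lambda^2\h$. Then \eqref{arrow} gives
\eqref{cont}, and extending $q$ and $T$ to $-\Delta$ we obtain a datum over $\kb$.
Rescale the generators along each string so that $\theta_+e_\alpha=e_{T\alpha}$ for
$\alpha\in\Gamma_1$; the vector at the start of each string in $\Delta$ can be chosen
freely. The endomorphisms $\theta_+$ and $\theta$ of $\n^+$ agree on generators, hence
everywhere. So $R$ is given by \eqref{Rform}, and $r_0$ by \eqref{rzero}.

\medbreak\emph{Step 4: passage to $K$.}
Only characteristic $p$ needs attention. The tensor $r_0$ is the unique solution of
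a linear system over $k$, so it lies in $\Lambda^2\go$. Also $\Omega_t=c\,\Omega'$,
where $\Omega'$ spans the invariants of $\go\otimes\go$. By \eqref{cyb}, $c^2\in k$, and
thus $c\in K$.

Hence the form and $R$ are defined over $K$. So are $\cg_\pm$, which are the images of
high powers of $R$ and $1-R$, and therefore so are $\n^\pm$ and $\h$. For a $K$-rational
$h\in\h$, the operator $\ad h$ is diagonalizable over $\kb$. Its minimal polynomial is
then separable, and its eigenvalues lie in $K$. Thus the root spaces and the coroots
are defined over $K$.

In Step 3 we may now take all $e_{\pm\alpha}$, $\alpha\in\Delta$, in $\go\otimes K$. Over
$K$ they generate a copy of $\g_K(\Phi)$, which is all of $\go\otimes K$ by dimension.
Finally, $q$ and $\lambda$ are defined over $K$, because the form and $r_0$ are.
\end{proof}

For simple $\g$ in characteristic $0$, automorphisms of Belavin--Drinfeld structures
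are studied in \cite{KKPS1,PS,AP}. The next lemma holds for all data, and does not
require \eqref{aniso}.

\begin{lema}\label{isos}
Let $D$, $D'$ be data over $K$, and let $\sigma\in\Gal$. The $\sigma$-semilinear
isomorphisms of Lie bialgebras $f:\g(D)\to\g(D')$ are exactly the maps determined by
\begin{equation}\label{fform}
f(e_\alpha)=c(\alpha)\,e_{\varphi\alpha}\qquad(\alpha\in\Pi),
\end{equation}
where $\varphi:D\to D'$ is a $\sigma$-isomorphism, and $c:\Pi\to K^\times$ is constant
on strings and satisfies $c(\alpha)c(-\alpha)=1$.
\end{lema}

\begin{proof}
Let $\varphi$ and $c$ be given, and let $\Delta$ be an orientation of $D$. Then
$\varphi\Delta$ is an orientation of $D'$. By subsection \ref{conv}, \eqref{fform}
defines a $\sigma$-semilinear isomorphism of Lie algebras. It intertwines the two maps
$\theta$, as one sees on generators. So it takes $r_0$ to the tensor \eqref{rzero}
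formed with $\varphi\Delta$, which is $r_0'$ by Lemma \ref{exist}.

Conversely, let $f$ be given, and orient both data. Then $f$ takes $r_0$ to $r'_0$, and
simple ideals to simple ideals. Let $R_i:\g_i\to\g_i$ be the restriction of $R$
followed by the projection to $\g_i$. It depends only on $r_0$ and $t_i\Omega_i$, and it
becomes $1-R_i$ when $t_i$ changes sign. By \eqref{cyb}, if $f(\g_i)=\g'_j$, then
$fR_if^{-1}$ is $R_j'$ or $1-R_j'$.

Put $\n_i^\pm=\n^\pm\cap\g_i$ and $\h_i=\h\cap\g_i$. By \eqref{Rform}, $R_i$ preserves
these three spaces. Order the positive roots by the least $n$ with
$\theta^ne_\alpha=0$; then $R_i-1$ is strictly triangular on $\n_i^+$. As
$R_i+R_i^*=1$, the operator $R_i$ is nilpotent on $\n_i^-$. For large $n$, the image of
$R_i^n$ is therefore $V\oplus\n_i^+$ with $V\subset\h_i$. It contains its orthogonal
$\ker(1-R_i)^n$, so by \eqref{vanish} its derived algebra is $\n_i^+$. In the same way
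$\n_i^-$ is recovered from $1-R_i$.

Thus $f$ takes the unordered pair $\{\n_i^+,\n_i^-\}$ to the corresponding pair in
$\g_j'$. It takes $\h_i$, the intersection of their normalizers in $\g_i$, to $\h'_j$,
and so it permutes root spaces. It respects opposite roots. It also respects simple
roots, whose root spaces are those not contained in $[\n_i^\pm,\n_i^\pm]$. The Cartan
integers are read from the least $m$ with $(\ad e_\alpha)^me_\beta=0$, so they are
preserved too. Hence \eqref{fform} holds for some function $c$ and some isomorphism
of root systems $\varphi$ with $\varphi\Pi=\Pi'$. The coroot $h_\alpha$ is the element of
$[\g_\alpha,\g_{-\alpha}]$ that acts on $\g_\alpha$ by $2$. Therefore
$f(h_\alpha)=h_{\varphi\alpha}$ and $c(\alpha)c(-\alpha)=1$.

It remains to compare $r_0$ with $r'_0$. The Cartan components show that $\lambda$ goes
to $\lambda'$. The component of $r_0$ in
$\bigoplus_{\alpha,\beta\in\Pi}\g_\alpha\otimes\g_\beta$ is
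$$\sum_{\alpha\in\Pi}q(\alpha)\,e_{-\alpha}\otimes
\Big(\tfrac12e_\alpha+\sum_{\beta\in S(\alpha)}e_\beta\Big),
\qquad S(\alpha)=\{T^n\alpha:n\geq1\}.$$
So $q'(\varphi\alpha)=\sigma(q(\alpha))$, $\varphi S(\alpha)=S'(\varphi\alpha)$, and
$c(-\alpha)c(\beta)=1$ for $\beta\in S(\alpha)$. The last equality says that $c$ is
constant on strings. Finally, $T\alpha$ is the element $\beta$ of $S(\alpha)$ with the
largest $S(\beta)$. Hence $\varphi T=T'\varphi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, (a) and (b)]
Let $D$, $u$, $b$ be as in subsection \ref{data}. The function
$c(\alpha)=b(\sigma\alpha)/\sigma(b(\alpha))$ is constant on strings, and
$$c(\alpha)c(-\alpha)=u(\sigma\alpha)/\sigma(u(\alpha))=1 .$$
By Lemma \ref{isos}, \eqref{action} defines semilinear automorphisms of $\g(D)$. They
form a continuous action, as one checks on the generators $y_\alpha$. By Galois
descent, $\go(D,u)$ is a $k$-form of $\g(D)$. It is almost factorizable by Lemma
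\ref{exist}.

Conversely, let $(\go,\delta)$ be almost factorizable, with $\go$ admissible. Identify
$\go\otimes K$ with some $\g(D)$ by Lemma \ref{normal}. By Lemma \ref{isos}, the natural
action of $\Gal$ makes $D$ a $k$-datum, and it permutes the lines
$$L_s=K\sum_{\alpha\in s}e_\alpha,\qquad s\text{ a string}.$$
By Hilbert's Theorem 90, $L_s$ contains a nonzero vector fixed by the stabilizer of
$s$. Choose such a vector for one string in each orbit, and translate it by $\Gal$.
The components of the resulting vectors are elements $y_\alpha=b(\alpha)e_\alpha$ which
satisfy \eqref{action}, with $b$ constant on strings. Put
$u(\alpha)=b(\alpha)b(-\alpha)$. Applying $\sigma$ to
$[y_\alpha,y_{-\alpha}]=u(\alpha)h_\alpha$ shows that $u\in F_D^\times$. Thus
$\go=\go(D,u)$, and (a) is proved.

The isomorphisms $\go(D,u)\to\go(D',u')$ are the equivariant isomorphisms
$f:\g(D)\to\g(D')$. By Lemma \ref{isos}, the $K$-linear isomorphisms are the maps
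$f(y_\alpha)=z(\alpha)y'_{\varphi\alpha}$, where $\varphi$ is an isomorphism of data, $z$
is constant on strings, and $z(\alpha)z(-\alpha)u'(\varphi\alpha)=u(\alpha)$. Such a map
is equivariant if and only if
$$z(\sigma\alpha)\,y'_{\varphi\sigma\alpha}=\sigma(z(\alpha))\,y'_{\sigma\varphi\alpha}
\qquad(\sigma\in\Gal,\ \alpha\in\Pi).$$
This says that $\varphi$ is equivariant and that $z\in E_D^\times$, which proves (b).
\end{proof}

\begin{obs}\label{fields}
A pair of distinct opposite $\Gal$-orbits of strings gives a split factor of
$E_D/F_D$, on which the norm is surjective. An orbit stable under $-1$ gives a
quadratic field extension. Hence $u$ may be omitted when $k$ is finite. When $k$ is a
local field, $F_D^\times/N(E_D^\times)\simeq(\Z/2)^m$, where $m$ is the number of
orbits stable under $-1$.
\end{obs}

\begin{proof}[Proof of Corollary \ref{real}]
By parts (a) and (c) of Theorem \ref{main}, we have to list the $\R$-data in which
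complex conjugation $\sigma$ is transitive on the components of $\Phi$. There are one
or two components. Let $\Delta$ be an orientation. Since $\sigma^2=1$, in both cases
$\sigma\Delta=\pm\Delta$. So $\sigma=\pm\mu$ for a diagram automorphism $\mu$ with
$\mu^2=\id$.

The conditions on $T$ and $\lambda$ in the table express $\sigma T=T\sigma$ and
$\sigma\lambda=\lambda$. The condition on $q$ is $t_1=\pm\overline{t_1}$ for one
component, and $t_2=\pm\overline{t_1}$ for two. Suppose there are two components and
$\sigma=-\mu$. If no string meets both, reversing one of them brings us to the case
$\sigma=\mu$. Otherwise $t_2/t_1$ is a positive rational number, because $T$ preserves
$q$; hence $t_1=t_2\in i\R$. Replacing $\Delta$ by $-\Delta$ if necessary, we obtain the
scalars in the table.

The orbits of strings stable under $-1$ are the pairs $\{s,-s\}$ with $\sigma s=-s$.
They occur only for $\sigma=-\mu$, and correspond to the $\mu$-stable strings in
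$\Delta$. Each contributes a factor $\R^\times/N(\Cc^\times)=\{\pm1\}$. Now apply Theorem
\ref{main}(b).
\end{proof}

\begin{obs}\label{missing}
In the second row of Table \ref{tabla}, $\mu$ reverses each $\mu$-stable string. If the
string has odd cardinality, its middle root is fixed by $\mu$, and its sign is
recorded by the set $J$ of \cite{AJ}. The signs of strings of even cardinality are not
among the parameters of \cite[Theorem 1]{AJ}.

For example, take type $A_2$, with $\Delta=\{\alpha,\beta\}$, $T\alpha=\mu\alpha=\beta$ and
$t_1\in i\R_{>0}$. Necessarily $\lambda=\frac{t_1}6h_\alpha\wedge h_\beta$ and
$J=\emptyset$, so \cite{AJ} lists one class for each $t_1$. There are two. They come
from the conjugations $e_\alpha\mapsto\epsilon e_{-\beta}$,
$e_\beta\mapsto\epsilon e_{-\alpha}$ with $\epsilon=\pm1$, and both have underlying
algebra $\mathfrak{sl}_3(\R)$. This agrees with the count of gauge classes in
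\cite{SP}.
\end{obs}

\section{Manin triples}\label{manin}

In this section $k$ is algebraically closed and $(\Phi,p)$ is exceptional. The Witt
algebra $W=\operatorname{Der}\mathcal O$, where $\mathcal O=k[x]/(x^p)$, is simple of
dimension $p$. It has the basis $w_i=x^{i+1}\frac{d}{dx}$, $-1\leq i\leq p-2$, with
$[w_i,w_j]=(j-i)w_{i+j}$, where $w_i=0$ outside this range.

We begin with rank two, where $\g=\g_k(\Phi)$ has dimension $2p$. It is known that $W$
embeds in $\g$. For $(G_2,7)$ an explicit embedding is given in \cite{CE}. For $p=5$,
the coefficient of $x^4$ in $fg'$ is a symplectic form on $\mathcal O/k$. It is
$W$-invariant, because $(\xi f')g'+f(\xi g')'=(f\xi g')'$ has no term in $x^4$. Thus
$W\subset\mathfrak{sp}_4=\g_k(B_2)$.

\begin{prop}\label{witt}
If $(\Phi,p)$ is $(B_2,5)$ or $(G_2,7)$, there is a Manin triple $(\g,W,W')$ with $W$ a
Witt subalgebra of $\g$.
\end{prop}

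\begin{proof}
Invariance under $w_0$ gives $(w_j\vert w_{p-2})=0$ for $j\neq2$. Also
$$2(w_2\vert w_{p-2})=([w_0,w_2]\vert w_{p-2})=(w_0\vert[w_2,w_{p-2}])=0 .$$
So the radical of the form restricted to $W$ is a nonzero ideal. Hence $W$ is
isotropic, and it is Lagrangian by dimension.

By Borel's fixed point theorem, the closure of the $G$-orbit of $W$ in the
Grassmannian contains a subspace $U$ stable under the positive Borel subgroup of $G$.
This subspace is isotropic, and it is a sum of root spaces and a subspace of $\h$. If
it contained $e_{-\alpha}$ with $\alpha>0$, it would contain
$\exp(\ad e_\alpha)e_{-\alpha}=e_{-\alpha}+h_\alpha-e_\alpha$, and so $e_\alpha$. This
contradicts isotropy, so $U\cap\n^-=0$. Since this is an open condition, we may assume
after conjugation that $W\cap\n^-=0$.

Taking orthogonals gives $W+\bg^-=\g$. As $\dim\bg^-=p+1$, the space $W\cap\bg^-$ is a
line, and it projects onto a line $V_1\subset\h$. The plane $\h$ has two isotropic
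lines; let $V$ be one different from $V_1$. Then $W'=V\oplus\n^-$ is a Lagrangian
subalgebra with $W\cap W'=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, (d)]
Let $\g=\g_k(\Phi)$. Let $\g'$ be the subalgebra of rank two attached to the multiple
edge of the Dynkin diagram, and write $\g'=W\oplus W'$ as in Proposition \ref{witt}. The
form is nondegenerate on $\g'$, so
$$\g=\ug^-\oplus\g'\oplus\zg\oplus\ug^+ .$$
Here $\zg=\h\cap{\g'}^\perp$ commutes with $\g'$, and $\ug^\pm$ are the nilradicals of the
two opposite parabolic subalgebras with Levi factor $\g'\oplus\zg$ that contain
$\bg^\pm$.

Let $R$ be $1$ on $W\oplus\ug^+$, $0$ on $W'\oplus\ug^-$, and $\frac12$ on $\zg$. Then
$R+R^*=1$, and the space \eqref{ell} is
$$\big((W+\ug^+)\oplus(W'+\ug^-)\big)+\{(x,-x):x\in\zg\}.$$
This is a subalgebra, so $R$ defines a factorizable structure on $\g$.

Since $\g$ is simple, a factorizable structure determines its operator up to
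$R\mapsto1-R$. For a structure $\g(D)$, the generalized eigenspaces for $1$ and $0$ lie
in $\bg^+$ and $\bg^-$ by \eqref{Rform}, so both are solvable. For the structure just
constructed, one of them contains the simple algebra $W$. It is therefore not
isomorphic to any $\g(D)$.
\end{proof}

\end{document}
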